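\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\SInd}{\mathrm{SInd}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CeP}{\mathsf{C_{=}P}}

\begin{document}

\title{When superinduction is induction}
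\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Superinduction is the substitute for induction in the Diaconis--Isaacs supercharacter theory of algebra groups. Marberg and Thiem gave sufficient conditions for the two operations to agree. We give necessary and sufficient conditions. For pattern groups, they agree if and only if the two posets avoid one configuration on four points; in particular, they agree for every coordinate embedding of $U_m$ in $U_n$. For arbitrary algebra groups, an annihilator condition characterizes the pairs for which they agree after every extension of the coefficient ring. We conclude by showing that the question for a single pair of algebra groups encodes the equidistribution of an arbitrary polynomial. Thus the natural linear criterion, which is correct for pattern groups and for one-sided ideals, fails in general in both directions, and the general problem is $\CeP$-complete.
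\end{abstract}

\section{Introduction}

No workable classification is known for the conjugacy classes or the irreducible characters of the group $U_n$ of unipotent upper-triangular matrices over $\FF_q$. C.~Andr\'e \cite{An95} and N.~Yan \cite{Ya01} showed that certain unions of classes and sums of characters can be classified, by labeled set partitions, and P.~Diaconis and M.~Isaacs \cite{DI08} extended these superclasses and supercharacters to all algebra groups $G=1+\fg$. The theory is compatible with restriction to an algebra subgroup $H=1+\fh$, but an induced superclass function need not be constant on superclasses. Diaconis and Isaacs therefore introduced superinduction, which preserves superclass functions but does not always preserve characters. When the two operations agree, both defects disappear.

In \cite[Theorems 3.1--3.3]{MT09}, E.~Marberg and N.~Thiem gave three sufficient conditions for this agreement, and they went on to prove a Pieri rule for the standard embedding $U_m\subseteq U_n$. Each of their conditions forces $\fh$ to be a one-sided ideal of $\fg$. M.~Ly \cite[Section 3.2]{Ly18} notes that the question was open even for the embeddings of $U_{n-1}$ in $U_n$ that omit a middle row and column. The first main result of this paper is a complete answer for pattern groups $U_\cP\subseteq U_\cR$:
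$$\SInd_{U_\cP}^{U_\cR}=\Ind_{U_\cP}^{U_\cR}\quad\Longleftrightarrow\quad
\left\{\begin{array}{c}\text{whenever $i\prec j$ in $\cP$, $j\prec k$ in $\cR$, and $k\prec l$ in $\cP$,}\\ \text{we also have $j\prec k$ in $\cP$}\end{array}\right\}.$$

One would like a criterion of the same quality for all algebra groups. The natural candidate compares the tangent spaces of the orbits involved:
\begin{equation}\label{Tangent}
\fh X+[\fg,X]=\fg X+X\fg\qquad\text{for all $X\in\fh$.}\tag{T}
\end{equation}
We prove that (\ref{Tangent}) is the exact criterion for pattern groups, and also for one-sided ideals. In general, however, it is neither necessary nor sufficient, and no condition of its type can replace it unless the polynomial hierarchy collapses. A simple criterion for all algebra groups does exist if we ask that the agreement persist when the coefficient ring is enlarged. It is that $\fg$ be spanned by $\fh$ together with the left and right annihilators of $\fh$.

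Section 2 fixes notation and recalls the necessary supercharacter theory. Section 3 proves the criteria for extensions of coefficients, pattern groups, and one-sided ideals (Theorems \ref{Annihilators}, \ref{Patterns}, and \ref{Ideals}). Section 4 applies them to subgroups of $U_n$. Section 5 associates to each polynomial $f$ over $\FF_q$ a pair $H\subseteq G$ for which superinduction is induction exactly when $f$ takes all values equally often (Theorem \ref{Universality}), and deduces the negative results.

Among related work, Thiem \cite{Th10} computes restriction and superinduction for parabolic subgroups of $U_n$, and Marberg \cite{Ma11} gives a general formula for superinduced supercharacters. S.~Andrews \cite{An14} shows that induction from a one-sided ideal preserves superclass functions if the subgroup is given a coarser supercharacter theory. Pattern groups are known to exhibit complicated behavior in their numbers of conjugacy classes \cite{HP11,PS15}. Our complexity statement is in the spirit of the theorem of C.~Ikenmeyer, I.~Pak, and G.~Panova \cite{IPP} on the vanishing of symmetric group characters, and its proof uses L.~Valiant's representation of polynomials as determinants \cite{Va79}.

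\section{Preliminaries}

This section recalls algebra groups and their supercharacters, and records two counting facts. All algebras are associative and finite dimensional over $\FF_q$. Unless stated otherwise, random elements of finite sets are uniformly distributed and independent.

\subsection{Algebra groups and pattern groups}

A nilpotent algebra $\fg$ determines the \emph{algebra group} $G=1+\fg$, and a subalgebra $\fh\subseteq\fg$ determines the \emph{algebra subgroup} $H=1+\fh$. We keep this notation throughout, and write $[Y,X]=YX-XY$.

Let $\cP$ be a poset on $\{1,\ldots,n\}$ such that $i\prec j$ implies $i<j$, and let $e_{ij}$ denote the matrix units. The \emph{pattern group} of $\cP$ is
$$U_\cP=1+\fn_\cP,\qquad\text{where}\qquad \fn_\cP=\FF_q\text{-span}\{e_{ij}\mid i\prec j\text{ in }\cP\}.$$
The total order gives $U_n=1+\fn_n$. For $K\subseteq\{1,\ldots,n\}$, let $\cP|_K$ retain only the relations between elements of $K$.

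\subsection{Superclasses and supercharacters}

The facts in this subsection are from \cite{DI08}. The \emph{superclasses} of $G$ are the sets $1+GXG$ for $X\in\fg$. The group acts on both sides of $\fg^*$ by $(u\lambda v)(X)=\lambda(u^{-1}Xv^{-1})$. Given a nontrivial homomorphism $\theta:\FF_q^+\to\CC^\times$, the \emph{supercharacters} are
$$\chi^\lambda(1+X)=\frac{|G\lambda|}{|G\lambda G|}\sum_{\nu\in G\lambda G}\theta(\nu(X)),\qquad\lambda\in\fg^*.$$
They are characters, the distinct ones form an orthogonal basis of the superclass functions, and $\langle\chi^\lambda,\chi^\lambda\rangle=|G\lambda|^2/|G\lambda G|$. Every irreducible character is a constituent of exactly one supercharacter, and $\chi^\lambda$ is proportional to $\sum\psi(1)\psi$, summed over its irreducible constituents $\psi$.

Let $\chi$ be a superclass function of $H$, extended by zero to $G$. Then
$$\SInd_H^G(\chi)(1+W)=\frac{1}{|G||H|}\sum_{x,y\in G}\chi(1+xWy),\qquad \Ind_H^G(\chi)(1+W)=\frac{1}{|H|}\sum_{x\in G}\chi(1+x^{-1}Wx).$$
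We write $\SInd_H^G=\Ind_H^G$ if these agree for every such $\chi$. Superinduction is adjoint to restriction on superclass functions. Hence, for an irreducible constituent $\psi$ of $\chi^\lambda$,
\begin{equation}\label{Multiplicity}
\langle\SInd_H^G(\chi),\psi\rangle=\frac{\psi(1)}{\chi^\lambda(1)}\langle\SInd_H^G(\chi),\chi^\lambda\rangle=\frac{\psi(1)}{\chi^\lambda(1)}\langle\chi,\Res_H^G(\chi^\lambda)\rangle.
\end{equation}
If $\mu\in\fh^*$ vanishes on $\fh^2$, then $\chi^\mu(1+Z)=\theta(\mu(Z))$, and orthogonality of additive characters gives
\begin{equation}\label{LinearCase}
\langle\chi^\mu,\Res_H^G(\chi^\lambda)\rangle=\chi^\lambda(1)\Pr_{\nu\in G\lambda G}\big[\nu|_\fh=\mu\big].
\end{equation}

\subsection{Products and orbits}

For $X\in\fg$, let $S_X=\{(s,t)\in G\times G\mid sX=Xt\}$. This is the stabilizer of $X$ under the action $(s,t)\cdot X=sXt^{-1}$.

\begin{lemma}\label{Sizes}
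\begin{enumerate}
\item[(a)] For subalgebras $\fa,\fb\subseteq\fg$, the product of random elements of $1+\fa$ and $1+\fb$ is uniformly distributed on a set of size $|\fa+\fb|$.
\item[(b)] The conjugation orbit of $X\in\fg$ has size $|[\fg,X]|$, and $|GXG|=|\fg X+X\fg|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each element of $(1+\fa)(1+\fb)$ has exactly $|\fa\cap\fb|$ factorizations.

(b) After subtracting the identity, the two stabilizers become the kernels of the linear maps $B\mapsto[B,X]$ and $(A,B)\mapsto AX-XB$.
\end{proof}

\section{Superinduction}

This section compares the two operations by restating their equality as an equidistribution property. Call $X\in\fh$ \emph{mixing} if, for random $g\in G$ and $h\in H$, the element $ghXg^{-1}$ is uniformly distributed on $GXG$.

\begin{lemma}\label{Mixing}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\SInd_H^G=\Ind_H^G$.
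\item[(b)] Every $X\in\fh$ is mixing.
\item[(c)] For every $X\in\fh$ and random $(s,t)\in S_X$, $h\in H$, the element $t^{-1}hs$ is uniform on $G$.
\item[(d)] $\displaystyle\sum_{X\in\fh}\ \Pr_{g\in G,\,h\in H}[ghX=Xg]=\sum_{X\in\fh}\frac{1}{|GXG|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O=HXH$, and let $\pi_O$ be the distribution of $gYg^{-1}$ for random $g\in G$ and $Y\in O$. Since
$$g(h_1Xh_2)g^{-1}=(gh_2^{-1})(h_2h_1)X(gh_2^{-1})^{-1},$$
$\pi_O$ is also the distribution of $ghXg^{-1}$, whichever $X\in O$ we use.

(a)$\Leftrightarrow$(b). Let $\kappa$ be the characteristic function of $1+O$. Both $\Ind_H^G(\kappa)$ and $\SInd_H^G(\kappa)$ vanish outside $1+GXG$, and for $W\in GXG$,
$$\Ind_H^G(\kappa)(1+W)=\frac{|G||O|}{|H|}\,\pi_O(W),\qquad \SInd_H^G(\kappa)(1+W)=\frac{|G||O|}{|H|}\cdot\frac{1}{|GXG|}.$$
The functions $\kappa$ span the superclass functions of $H$.

(b)$\Leftrightarrow$(c). The fiber through $(g,u)$ of the surjection $G\times G\to GXG$, $(g,u)\mapsto guXg^{-1}$, is $\{(gt^{-1},tus^{-1})\mid(s,t)\in S_X\}$. Therefore
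$$\pi_O(guXg^{-1})=\frac{|\{(s,t)\in S_X\mid tus^{-1}\in H\}|}{|G||H|}=\frac{|G|}{|GXG|}\Pr[t^{-1}hs=u].$$

(b)$\Leftrightarrow$(d). As $\pi_O$ is invariant under conjugation, the Cauchy--Schwarz inequality gives
$$\frac{1}{|O|}\sum_{X\in O}\Pr[ghX=Xg]=\frac{1}{|O|}\sum_{X\in O}\pi_O(X)=\sum_{W}\pi_O(W)^2\geq\frac{1}{|GOG|},$$
with equality if and only if $\pi_O$ is uniform on $GOG$. Multiply by $|O|$ and sum over all $O$.
\end{proof}

\subsection{Annihilators}

Let
$$\fl=\{Y\in\fg\mid Y\fh=0\}\qquad\text{and}\qquad\fr=\{Y\in\fg\mid\fh Y=0\}.$$
These are a left ideal and a right ideal of $\fg$, respectively. For a unital algebra $\Lambda$, define the algebra groups $H(\Lambda)=1+\fh\otimes\Lambda$ and $G(\Lambda)=1+\fg\otimes\Lambda$.

\begin{theorem}\label{Annihilators}
Let $H\subseteq G$ be algebra groups, and let $d=\dim\fh$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\fg=\fh+\fl+\fr$.
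\item[(2)] $\SInd_{H(\Lambda)}^{G(\Lambda)}=\Ind_{H(\Lambda)}^{G(\Lambda)}$ for every unital algebra $\Lambda$, including $\Lambda=\FF_q$.
\item[(3)] This equality holds for the algebra $\Lambda$ of upper-triangular matrices of size $2d+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Condition (1) is inherited by $\fh\otimes\Lambda\subseteq\fg\otimes\Lambda$, so we may assume $\Lambda=\FF_q$. Choose random elements $g\in G$, $h\in H$, $a\in1+\fl$, and $b\in1+\fr$. Since $\fl\fh=0$ and $\fg\fl\subseteq\fl$, the space $\fh+\fl$ is a subalgebra. By Lemma \ref{Sizes}(a), $ha$ is uniform on $1+\fh+\fl$, and then $u=b(ha)$ is uniform on $G$. Thus, for $X\in\fh$, the element $guXg^{-1}$ is uniform on $GXG$. But $aX=X=Xb^{-1}$, so
$$guXg^{-1}=(gb)hX(gb)^{-1}.$$
The pair $(gb,h)$ is uniform on $G\times H$, so $X$ is mixing, and Lemma \ref{Mixing} applies.

(2)$\Rightarrow$(3) is immediate.

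(3)$\Rightarrow$(1). View $G(\Lambda)$ as the upper-triangular matrices with diagonal entries in $G$ and other entries in $\fg$. Let $Z_1,\ldots,Z_d$ be a basis of $\fh$, put $j=d+1$ and $k=d+2$, and let
$$X=\sum_{i=1}^d\big(Z_ie_{ij}+Z_ie_{k,k+i}\big)\in\fh\otimes\Lambda.$$
Row $j$ and column $k$ of $X$ are zero. If $sX=Xt$, then comparing the entries in positions $(j,k+i)$ and $(i,k)$ shows that $s_{jk}\in\fl$ and $t_{jk}\in\fr$. Conversely, adding elements of $\fl$ and $\fr$ to these two entries preserves the equation $sX=Xt$.

Now choose random $(s,t)\in S_X$ and $h\in H(\Lambda)$, and put $u=t^{-1}hs$. Since $k=j+1$,
$$u_{jk}=t_{jj}^{-1}\big(h_{jj}s_{jk}+h_{jk}s_{kk}-t_{jk}t_{kk}^{-1}h_{kk}s_{kk}\big).$$
Condition on all entries of $s,t,h$ other than those in position $(j,k)$. Then $(s_{jk},t_{jk},h_{jk})$ is uniform on $\fl\times\fr\times\fh$, and $u_{jk}$ is a linear function of this triple. The conditional probability that $u_{jk}=0$ is therefore at least $1/|\fg|$. When the conditioned entries are those of the identity matrix, it equals $1/|\fh+\fl+\fr|$. By Lemma \ref{Mixing}(c), the unconditional probability is exactly $1/|\fg|$. Hence $\fh+\fl+\fr=\fg$.
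\end{proof}

\subsection{Pattern subgroups}

Let $U_\cP\subseteq U_\cR$ be pattern groups. A \emph{broken chain} is a chain $i\prec j\prec k\prec l$ in $\cR$ such that
$$i\prec j\text{ in }\cP,\qquad j\not\prec k\text{ in }\cP,\qquad k\prec l\text{ in }\cP.$$

\begin{theorem}\label{Patterns}
For pattern groups $H=U_\cP\subseteq G=U_\cR$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\SInd_H^G=\Ind_H^G$.
\item[(2)] There is no broken chain.
\item[(3)] $\fg=\fh+\fl+\fr$.
\item[(4)] Condition \textup{(\ref{Tangent})} holds.
\item[(5)] For every $K\subseteq\{1,\ldots,n\}$, superinduction from $U_{\cP|_K}$ to $U_{\cR|_K}$ takes supercharacters to characters.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2), and suppose that $j\prec k$ holds in $\cR$ but not in $\cP$. Then either $k$ is maximal in $\cP$, so that $e_{jk}\in\fl$, or $j$ is minimal in $\cP$, so that $e_{jk}\in\fr$. This proves (3), and (1) follows by Theorem \ref{Annihilators}. For $X\in\fh$, we have $YX=0$ if $Y\in\fl$ and $YX=[Y,X]$ if $Y\in\fr$. Thus (3) gives $\fg X\subseteq\fh X+[\fg,X]$, which is (4). Finally, (2) is inherited by $\cP|_K$ and $\cR|_K$, and induced characters are characters, so (5) holds.

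Now suppose that $i\prec j\prec k\prec l$ is a broken chain. We show that (1), (4), and (5) all fail. Let $X=e_{ij}+e_{kl}\in\fh$. For every upper-triangular matrix $u$,
\begin{equation}\label{Square}
XuX=u_{jk}e_{il}.
\end{equation}
In particular, $XhX=0$ for all $h\in H$, so every element $ghXg^{-1}$ has square zero. However, $(1+e_{jk})X\in GXG$ has square $e_{il}$. Thus $X$ is not mixing, and (1) fails.

By (\ref{Square}), the linear map $W\mapsto XW+WX$ kills $\fh X$ and $[\fg,X]$, but sends $e_{jk}X$ to $e_{il}$. Thus (4) fails.

For (5), take $K=\{i,j,k,l\}$. After relabeling, we may assume that $G=U_4$, that $e_{12},e_{34}\in\fh$, and that $e_{23}\notin\fh$. In terms of the basis dual to the matrix units, let $\lambda=e_{13}^*+e_{24}^*$. Then
$$G\lambda=\lambda+\FF_qe_{23}^*+\FF_qe_{34}^*,\qquad G\lambda G=\lambda+\FF_qe_{12}^*+\FF_qe_{23}^*+\FF_qe_{34}^*,$$
so $\chi^\lambda(1)=q^2$ and $\langle\chi^\lambda,\chi^\lambda\rangle=q$. The functional $\mu=\lambda|_\fh$ vanishes on $\fh^2\subseteq\FF_qe_{14}$. By (\ref{LinearCase}), $\langle\SInd_H^G(\chi^\mu),\chi^\lambda\rangle=q^2\cdot q^{-2}=1$, so $\chi^\lambda$ has coefficient $1/q$ in $\SInd_H^G(\chi^\mu)$. Distinct supercharacters have no common constituent. If $\SInd_H^G(\chi^\mu)$ were a character, then $\chi^\lambda/q$ would therefore be one too. This is impossible, since its inner product with itself is $1/q$.
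\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[(a)] The criterion does not depend on $q$.
\item[(b)] By \cite[Corollary 3.1]{MT09}, condition (1) is also equivalent to the statement that $\Ind_H^G$ takes superclass functions to superclass functions.
\item[(c)] The subsets $K$ cannot be omitted from (5); see the example in Section \ref{CharacterExample}.
\end{enumerate}

\subsection{One-sided ideals}

The next theorem gives the exact criterion for a class of pairs that contains all those treated in \cite[Theorems 3.1--3.3]{MT09}.

\begin{theorem}\label{Ideals}
Suppose that $\fh X$ is a left ideal of $\fg$ for all $X\in\fh$, or that $X\fh$ is a right ideal of $\fg$ for all $X\in\fh$. Then $\SInd_H^G=\Ind_H^G$ if and only if \textup{(\ref{Tangent})} holds. In particular, this is so if $\fh$ is a one-sided ideal, if $\fh^2=0$, or if $\fg^3=0$.
\end{theorem}

\begin{proof}
Passing to opposite algebras preserves conjugacy classes and superclasses. It also preserves (\ref{Tangent}), because $\fh X+[\fg,X]=X\fh+[\fg,X]$. We may therefore assume that each $\fh X$ is a left ideal. For random $g=1+B\in G$ and $h=1+Z\in H$,
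$$ghX-Xg=[B,X]+gZX.$$
Left multiplication by $g$ permutes $\fh X$, so for each fixed $g$ the term $gZX$ is uniform on $\fh X$. Hence $ghX-Xg$ is uniform on $\fh X+[\fg,X]$, and Lemma \ref{Mixing}(d) becomes
$$\sum_{X\in\fh}\frac{1}{|\fh X+[\fg,X]|}=\sum_{X\in\fh}\frac{1}{|\fg X+X\fg|}.$$
Since $\fh X+[\fg,X]\subseteq\fg X+X\fg$ for every $X$, this identity is equivalent to (\ref{Tangent}).
\end{proof}

\section{Superinduction for $U_n$}

This section specializes Theorem \ref{Patterns} to the case where $\cR$ is the total order.

\subsection{Embeddings and parabolic subgroups}

For $K\subseteq\{1,\ldots,n\}$, let $U_K\cong U_{|K|}$ be the pattern subgroup of $U_n$ whose off-diagonal entries are supported on $K\times K$.

\begin{corollary}\label{Embeddings}
For every $K$, we have $\SInd_{U_K}^{U_n}=\Ind_{U_K}^{U_n}$. Consequently, for each supercharacter $\chi^\mu$ of $U_K$,
$$\Ind_{U_K}^{U_n}(\chi^\mu)=\sum_{\chi^\lambda}\frac{\langle\chi^\mu,\Res^{U_n}_{U_K}(\chi^\lambda)\rangle}{\langle\chi^\lambda,\chi^\lambda\rangle}\,\chi^\lambda,$$
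and every irreducible constituent $\psi$ of a supercharacter $\chi^\lambda$ of $U_n$ satisfies
$$\langle\chi^\mu,\Res^{U_n}_{U_K}(\psi)\rangle=\frac{\psi(1)}{\chi^\lambda(1)}\langle\chi^\mu,\Res^{U_n}_{U_K}(\chi^\lambda)\rangle.$$
\end{corollary}

\begin{proof}
In a broken chain, both $j$ and $k$ would lie in $K$, forcing $j\prec k$ in $\cP$. So Theorem \ref{Patterns} applies. The formulas follow from reciprocity and (\ref{Multiplicity}).
\end{proof}

This settles the question noted in \cite{Ly18}. The restrictions of supercharacters on the right are computed by the algorithm of \cite[Section 4]{Th10}, which therefore also computes ordinary induction for every embedding. The second formula concerns irreducible characters, yet it requires no knowledge of $\psi$ beyond its degree and its supercharacter.

\begin{corollary}
Let $K_1,\ldots,K_\ell$ be the parts of a set partition of $\{1,\ldots,n\}$. Superinduction from $U_{K_1}\times\cdots\times U_{K_\ell}$ to $U_n$ is induction if and only if there are no $i<j<k<l$ with $i,j$ in one part and $k,l$ in another. In that case, at most one part has more than two elements.
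\end{corollary}

\begin{proof}
The first statement is Theorem \ref{Patterns}. If two parts begin $a_1<a_2<a_3$ and $b_1<b_2<b_3$ with $a_2<b_2$, then $a_1<a_2<b_2<b_3$ is a broken chain.
\end{proof}

\subsection{Superinduced characters that are not induced}\label{CharacterExample}

Superinduction can take all supercharacters to characters without being induction.

\vspace{.25cm}

\noindent\textbf{Example.} Let $G=U_5$ and $\fh=\FF_qe_{13}+\FF_qe_{45}$, so that $1\prec3\prec4\prec5$ is a broken chain. Let $\psi$ be an irreducible constituent of $\chi^\lambda$, and write $\lambda_{ij}=\lambda(e_{ij})$. Since $\fh^2=0$, equations (\ref{Multiplicity}) and (\ref{LinearCase}) give
$$\langle\SInd_H^G(\chi^\mu),\psi\rangle=\psi(1)\Pr\big[\nu|_\fh=\mu\big],$$
where $\nu(X)=\lambda(uXv)$ for random $u,v\in G$. The values
$$\nu(e_{13})=\lambda_{13}+v_{34}\lambda_{14}+v_{35}\lambda_{15}\qquad\text{and}\qquad\nu(e_{45})=\lambda_{45}+\sum_{i\leq3}u_{i4}\lambda_{i5}$$
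are independent, and each is either constant or uniform. It therefore suffices to show that $q^2$ divides $\psi(1)$ if the first is nonconstant, and that $q$ divides $\psi(1)$ if the second is.

In the first case, take $i=1$ and $j\geq4$ maximal with $\lambda_{1j}\neq0$. In the second, take $j=5$ and $i\leq3$ minimal with $\lambda_{i5}\neq0$. Then $\nu(e_{ij})=\lambda_{ij}$ for all $\nu$, so $1+ce_{ij}$ acts as the scalar $\theta(c\lambda_{ij})$ in the representation affording $\psi$. These elements form the center of a Heisenberg subgroup of order $q^{2(j-i)-1}$, whose irreducible characters with nontrivial central character have degree $q^{j-i-1}$. Thus $q^{j-i-1}$ divides $\psi(1)$, as required.

\vspace{.25cm}

We do not classify the pairs with this weaker property.

\section{Superinduction for algebra subgroups of pattern groups}

This section shows that Theorem \ref{Patterns} has no comparably simple extension to arbitrary algebra subgroups, even when $G$ remains a pattern group. Call a polynomial $f\in\FF_q[y_1,\ldots,y_r]$ \emph{balanced} if it takes every value in $\FF_q$ equally often on $\FF_q^r$.

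\begin{theorem}\label{Universality}
For every $f\in\FF_q[y_1,\ldots,y_r]$, there are a pattern group $G$ and an algebra subgroup $H=1+\fh$, with $\fh^4=0$, such that
\begin{enumerate}
\item[(a)] $\SInd_H^G=\Ind_H^G$ if and only if $f$ is balanced,
\item[(b)] \textup{(\ref{Tangent})} holds if and only if the partial derivatives of $f$ have no common zero in $\FF_q^r$.
\end{enumerate}
For fixed $q$, the pair can be constructed in time polynomial in $r$ and the sum of the degrees of the monomials of $f$.
\end{theorem}

We construct the pair and prove two lemmas before proving the theorem.

\subsection{The construction}

We may assume $f(0)=0$. Among $m\times m$ matrices, let
$$M_k=\{C\mid C_{ij}=0\text{ unless }j-i\geq k\}\qquad\text{and}\qquad J=e_{21}+e_{32}+\cdots+e_{m,m-1}\in M_{-1}.$$
Note that $M_kM_l\subseteq M_{k+l}$. Following Valiant \cite{Va79}, we choose $m$ and a linear map $A:\FF_q^r\to M_0$ with the polynomial identity
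\begin{equation}\label{Determinant}
\det(J+A(y))=\pm f(y).
\end{equation}
To do so, take a directed graph on $\{1,\ldots,m+1\}$ consisting of internally disjoint increasing paths from $1$ to $m+1$, one for each monomial of $f$. Label the edges by scalar multiples of variables, so that the product along each path is the corresponding term of $f$. If $N$ is the weighted adjacency matrix, then $f$ is the $(1,m+1)$ entry of $(1-N)^{-1}$. By Cramer's rule, this is up to sign the determinant of $1-N$ with its last row and first column deleted, a matrix of the form $J+A(y)$.

Now consider block matrices whose $m\times m$ blocks are indexed, in order, by $1,2,v_1,\ldots,v_r,3,4$. Write $X_{ab}$ for the $(a,b)$ block of $X$. Write $C\ep_{ab}$ for the matrix with $C$ in that block and zeroes elsewhere, omitting $C$ when it is the identity. Let
$$\fg=\begin{array}{c|ccccc}
 &1&2&v_i&3&4\\ \hline
1&M_1&M_0&M_0&M_{-1}&M_{-1}\\
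2&0&M_1&0&M_0&M_0\\
v_i&0&0&0&M_0&M_0\\
3&0&0&0&M_1&M_0\\
4&0&0&0&0&M_1
\end{array}\ ,$$
where all blocks $(v_i,v_j)$ are zero. This space is strictly upper-triangular, closed under multiplication, and spanned by matrix units, so $G=1+\fg$ is a pattern group. Let $\fh$ be the subalgebra generated by
$$X_0=\ep_{12}+\ep_{34}+J\ep_{13}\qquad\text{and}\qquad Z_y=A(y)\ep_{23}+\sum_{i=1}^ry_i\ep_{v_i3},\quad y\in\FF_q^r.$$
The only products of two or more generators that can be nonzero are
\begin{align*}
X_0^2&=J\ep_{14}, & X_0Z_y&=A(y)\ep_{13},\\
X_0Z_yX_0&=A(y)\ep_{14}, & Z_yX_0&=A(y)\ep_{24}+\sum_{i=1}^ry_i\ep_{v_i4}.
\end{align*}
Hence $\fh^4=0$ and $\fh^2=\fh X_0+X_0\fh$, and every element of $\fh$ has the form
\begin{equation}\label{Form}
X=\alpha X_0+Z_y+W,\qquad\text{with $\alpha\in\FF_q$, $y\in\FF_q^r$, $W\in\fh^2$.}
\end{equation}

\subsection{Superclasses that meet the subgroup}

The first lemma shows that most of these superclasses are conjugacy classes.

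\begin{lemma}\label{GoodPoints}
Let $X$ be as in \textup{(\ref{Form})}, with $\alpha=0$ or $y\neq0$. Then $\fg X+X\fg=[\fg,X]$. In particular, $GXG$ is a single conjugation orbit.
\end{lemma}

\begin{proof}
Put $\fc=[\fg,X]$. For $Y\in\fg$, we have $YX\in\fc$ if and only if $XY\in\fc$; call $Y$ \emph{good} in this case. It suffices to show that every $Y$ supported in a single block is good. The last statement then follows from Lemma \ref{Sizes}(b).

If $\alpha=0$, then $X$ is supported in the block rows $1,2,v_i$ and the block columns $3,4$. So $XY=0$ if $Y$ lies in one of these block rows. Otherwise $Y$ lies in block column $3$ or $4$, and $YX=0$.

If $\alpha\neq0$, rescale so that $\alpha=1$, and fix $i$ with $y_i\neq0$. The block columns $1,v_1,\ldots,v_r$ and the block row $4$ of $X$ are zero. Hence every $Y$ in a block row $1,v_1,\ldots,v_r$ or in block column $4$ is good, and only the blocks $(2,2)$, $(2,3)$, and $(3,3)$ remain. The products
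$$C\ep_{13}X=C\ep_{14},\qquad C\ep_{v_j3}X=C\ep_{v_j4},\qquad C\ep_{1v_i}X=y_iC\ep_{13}+CX_{v_i4}\ep_{14}$$
show in turn that $\fc$ contains $M_{-1}\ep_{14}$, every $M_0\ep_{v_j4}$, and $M_0\ep_{13}$. For $C\in M_0$, it follows that $XC\ep_{23}=C\ep_{13}\in\fc$. So block $(2,3)$ is good, and $C\ep_{23}X=C\ep_{24}\in\fc$.

Let $C\in M_1$. Modulo the subspaces of $\fc$ just found,
$$XC\ep_{22}=C\ep_{12}\equiv C\ep_{11}X\qquad\text{and}\qquad C\ep_{33}X=C\ep_{34}\equiv XC\ep_{44}.$$
The right-hand sides lie in $\fc$, so the blocks $(2,2)$ and $(3,3)$ are good.
\end{proof}

Up to scaling, the only remaining superclass is that of $X_0$. Let
$$\fii=M_1\ep_{12}+M_1\ep_{34}+M_0\ep_{13}+M_0\ep_{24}+M_{-1}\ep_{14}+\sum_{i=1}^rM_0\ep_{v_i4}.$$
For $X\in X_0+\fii$, we have $X^2=\Xi(X)\ep_{14}$, where
$$\Xi(X)=X_{12}X_{24}+X_{13}X_{34}\in J+M_0.$$
Define $\delta(X)=\det\Xi(X)$.

\begin{lemma}\label{Fibers}
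We have $GX_0G=X_0+\fii$. The conjugation orbits in this set are the $q$ fibers of $\delta$, and they all have the same size.
\end{lemma}

\begin{proof}
Block multiplication shows that $\fii$ is an ideal of $\fg$ and that $\fg X_0+X_0\fg=\fii$. Hence $GX_0G\subseteq X_0+\fii$, with equality by Lemma \ref{Sizes}(b).

Conjugation by $g\in G$ replaces $\Xi(X)$ by $g_{11}\Xi(X)g_{44}^{-1}$, so it preserves $\delta$. Adding $ce_{1m}$ to $X_{24}$ adds $ce_{1m}$ to $\Xi(X)$. The corresponding minor is unitriangular, so
\begin{equation}\label{Shift}
\delta(X+ce_{1m}\ep_{24})=\delta(X)+(-1)^{m+1}c.
\end{equation}
Thus the fibers have equal size.

It remains to show that each fiber is a single orbit. Conjugating by the block diagonal element with $g_{22}=X_{12}$, $g_{33}=X_{34}^{-1}$, and other diagonal blocks $1$, we may assume $X_{12}=X_{34}=1$. Conjugation by $1+C\ep_{23}$, $1+C\ep_{v_i3}$, and $1+C\ep_{13}$ then adds $C\ep_{24}-C\ep_{13}$, $C\ep_{v_i4}$, and $C\ep_{14}$ to $X$, respectively. So we may assume
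$$X=\ep_{12}+\ep_{34}+\Xi\ep_{13},\qquad\text{with }\Xi\in J+M_0.$$
For $u,w\in U_m$, conjugating with $g_{11}=g_{22}=u$ and $g_{33}=g_{44}=w^{-1}$ replaces $\Xi$ by $u\Xi w$. Row operations clear the entries above the subdiagonal in columns $1,\ldots,m-1$, and column operations then clear the last column below the first row. This leaves $\Xi=J+ce_{1m}$, where $c=(-1)^{m+1}\delta(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Universality}]
The elements covered by Lemma \ref{GoodPoints} are mixing and satisfy the equation in (\ref{Tangent}). Both properties are unchanged by nonzero scalars, so only the set $O=X_0+\fh^2$ matters. Since $\fh X_0+X_0\fh=\fh^2$, Lemma \ref{Sizes}(b) gives $O=HX_0H$. This set is the image of the affine map
$$(y,y',W)\mapsto X=X_0+X_0Z_y+Z_{y'}X_0+W,\qquad y,y'\in\FF_q^r,\quad W\in\fh^2\cap M_{-1}\ep_{14}.$$
Here $\Xi(X)=J+A(y+y')$, so by (\ref{Determinant}),
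\begin{equation}\label{DeltaIsF}
\delta(X)=\pm f(y+y').
\end{equation}

(a) The distribution $\pi_O$ from the proof of Lemma \ref{Mixing} is invariant under conjugation. By (\ref{DeltaIsF}), it gives the orbit $\delta^{-1}(c)$ the mass $\Pr[\pm f(y)=c]$. By Lemma \ref{Fibers}, it is therefore uniform if and only if $f$ is balanced.

(b) Let $X\in O$. By Lemmas \ref{Sizes}(b) and \ref{Fibers}, we have $\fg X+X\fg=\fii$ and $\fh X+X\fh=\fh^2$, and $[\fg,X]$ is a hyperplane in $\fii$. With $\Xi=\Xi(X)$, the differential of the polynomial $\delta$ at $X$ is
$$d\delta(V)=\tr\big(\mathrm{adj}(\Xi)\,(XV+VX)_{14}\big),\qquad V\in\fii,$$
and it is nonzero by (\ref{Shift}). For $V=[Y,X]$ we have $XV+VX=[Y,X^2]$, so
$$d\delta(V)=\det(\Xi)\big(\tr\,Y_{11}-\tr\,Y_{44}\big)=0.$$
Hence $[\fg,X]=\ker d\delta$. Since $\fh X+[\fg,X]=\fh^2+[\fg,X]$, the equation in (\ref{Tangent}) holds at $X$ if and only if $d\delta$ is nonzero on $\fh^2$. By (\ref{DeltaIsF}), this says that some partial derivative of $f$ is nonzero at $y+y'$.

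Finally, the matrices have size $(r+4)m$, where $m$ is at most one more than the sum of the degrees of the monomials of $f$. This gives the time bound.
\end{proof}

\subsection{Consequences}

\begin{corollary}
For every $q$, condition \textup{(\ref{Tangent})} is neither necessary nor sufficient for $\SInd_H^G=\Ind_H^G$, even when $G$ is a pattern group.
\end{corollary}

\begin{proof}
Let $p$ be the characteristic. The polynomial $y^p$ is balanced and has derivative $0$. The polynomial $y^p-y$ has derivative $-1$, but it vanishes at both $0$ and $1$, so it is not balanced.
\end{proof}

\noindent\textbf{Example.} For $f=y^3$, the construction uses the same integer matrices for every $q$, and superinduction is induction exactly when $q\not\equiv1\pmod 3$.

\vspace{.25cm}

Recall that a decision problem lies in $\CeP$ if it asks whether two $\#\mathsf{P}$ counting functions are equal on the input.

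\begin{corollary}\label{Complexity}
Fix $q$. Given bases of subalgebras $\fh\subseteq\fg\subseteq\fn_n$, deciding whether $\SInd_H^G=\Ind_H^G$ is $\CeP$-complete under polynomial-time many-one reductions. This remains true if $G$ is required to be a pattern group.
\end{corollary}

\begin{proof}
Lemma \ref{Mixing}(d) can be written as
$$|G|\cdot\big|\{(X,g,h)\in\fh\times G\times H\mid ghX=Xg\}\big|=|H|\cdot\big|\{(X,g,g')\in\fh\times G\times G\mid g'X=Xg\}\big|.$$
Both sides are $\#\mathsf{P}$ functions, so the problem lies in $\CeP$.

Conversely, an instance of a $\CeP$ problem yields in polynomial time a circuit $\Gamma(b,x)$ of NAND gates, and asks whether $F_0=F_1$, where $F_b$ is the number of Boolean vectors $x$ with $\Gamma(b,x)=1$. Introduce a variable over $\FF_q$ for each input and each gate, and one more variable $\sigma$. Let $g_1,\ldots,g_\ell$ be the polynomials
\begin{itemize}
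\item $b-\sigma^{q-1}$, and $x_i^2-x_i$ for each $i$,
\item $w-1+w'w''$ for each gate $w$ with inputs $w'$ and $w''$,
\item $w-1$ for the output gate $w$.
\end{itemize}
They have $F_0$ common zeroes with $\sigma=0$, and $F_1$ common zeroes with any given $\sigma\neq0$. With new variables $\eta_j$, put $f=\sigma+\sum_j\eta_jg_j$. For $a\in\FF_q^\times$, summing first over the $\eta_j$ gives
$$\sum\theta(af)=q^\ell\Big(F_0+F_1\sum_{\sigma\neq0}\theta(a\sigma)\Big)=q^\ell(F_0-F_1).$$
A polynomial is balanced if and only if these sums all vanish. Thus $f$ is balanced if and only if $F_0=F_1$, and Theorem \ref{Universality} completes the reduction.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[(a)] By a theorem of Tarui \cite{Ta91} (see also \cite{IPP}), the polynomial hierarchy is contained in $\mathsf{NP}^{\CeP}$. Suppose that $\SInd_H^G=\Ind_H^G$ had a criterion consisting of a bounded number of quantifiers over elements of $\fg$ or $\fg^*$, followed by a polynomial-time test such as a rank condition. Then Corollary \ref{Complexity} would force the hierarchy to collapse. In this sense, a counting identity such as Lemma \ref{Mixing}(d) is unavoidable for general algebra groups.
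\item[(b)] The group $G$ in Theorem \ref{Universality} is not a full unitriangular group. We do not know whether (\ref{Tangent}) is the exact criterion for arbitrary algebra subgroups when $G=U_n$.
\end{enumerate}

\end{document}
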